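\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fb}{\bar{F}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Symmetry of Equilibria in Strategic Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Juries and elections are usually analyzed through their symmetric equilibria, although nothing in a voting rule requires identical voters to behave identically.
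We determine when this restriction is without loss in the standard two-state model with conditionally independent signals and a quota rule.
Every responsive equilibrium is symmetric, for every quota and every prior, if and only if the environment is \emph{posterior monotone}: a more optimistic belief before a vote leads to a more optimistic belief after it, whichever vote is cast.
To our knowledge, asymmetric equilibria had previously been ruled out only under unanimity.
The condition holds for Gaussian signals under any distribution of preferences, and for uniformly distributed thresholds of doubt under any distribution of signals.
With common interests, it implies that the responsive equilibrium is unique and is the unique optimal strategy profile.
Consequently, identical thresholds are optimal for every $k$-out-of-$n$ rule in decentralized detection, under both the Bayes and the Neyman--Pearson criteria.
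We extend uniqueness and optimality to arbitrary sets of ordered states under a further condition that Gaussian signals satisfy.
\end{abstract}

\section{Introduction}

Juries, boards, expert panels and electorates all reach decisions by counting the votes of privately informed members.
Since the work of \citet{AB96} and \citet{FP97,FP98}, it has been understood that a rational member should condition her vote on being pivotal, so that her behavior depends on the strategies of everyone else.
The resulting game is typically solved by assuming that ex ante identical voters use the same strategy.
In this work, we ask when symmetry is a consequence of equilibrium, so that it need not be assumed. The question matters for two reasons.

\paragraph{Reliance on Symmetric Equilibria.}
First, many of the main conclusions about voting are statements about one symmetric equilibrium.

\textit{Comparisons of voting rules.}
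Rankings of unanimity against majority, or of large juries against small ones, are obtained by evaluating each rule at its symmetric equilibrium \citep{FP98,DM01,DOS26,AKO26}. If other informative equilibria exist, such a ranking depends on an equilibrium selection.

\textit{Information aggregation.}
Jury theorems show that some equilibrium of a large committee decides correctly, but asymmetric equilibria can fail to do so.
Consider majority rule with $n$ odd, an even prior, equal costs for the two errors, and binary signals with the same accuracy in both states. Let one voter follow her signal, and split the others evenly between always voting for one alternative and always voting for the other.
A voter of the latter kind is pivotal only when the informed voter agrees with her, and then a contrary signal of her own merely makes her indifferent. This is an equilibrium for every odd $n$, and it is no more accurate than a single signal.

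\paragraph{Possible Gains from Asymmetry.}
Second, identical voters may be better off acting differently.

\textit{Division of labor.}
A vote conveys one bit. If one member is lenient and another is strict, their votes reveal different parts of the signal range. With common interests, the best profile is an equilibrium \citep{McL98}, so any gain from such specialization produces an asymmetric equilibrium.

\textit{Decentralized detection.}
The same problem arises when $n$ identical sensors each send one bit and an alarm is raised if at least $k$ of them fire. Designers commonly give all sensors the same threshold \citep{ZVW02}, although this is not optimal in general.

\medskip
\citet{DM01} proved that, with continuous signals and common interests, the symmetric responsive equilibrium is unique. They also gave a hazard-ratio condition that excludes asymmetric equilibria under unanimity, and showed that some condition is needed.
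Unanimity is special, because a pivotal voter knows how every other member voted.
Under any other rule, she knows only how many of them voted each way.
To our knowledge, the question has remained open for all of these rules, starting with a majority of three.

\subsection{Main Results}

We consider $n$ ex ante identical voters who choose alternative $A$ over $B$ if at least $k$ of them vote for it. Preferences may be common or private. An equilibrium is \emph{responsive} if both alternatives are chosen with positive probability.

Suppose that a voter starts from some belief about the state, observes her signal, and votes for the alternative she then prefers. An observer who shares her starting belief and sees only her vote forms a posterior. We call the environment \emph{posterior monotone} if, for each of the two votes, this posterior is strictly increasing in the starting belief.

\begin{theorem}[Informal]
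With two states, every responsive equilibrium is symmetric, for every quota and every prior, if and only if the environment is posterior monotone.
\end{theorem}

The condition involves a single voter, and it does not depend on $n$ or $k$. It holds for Gaussian signals whatever the distribution of preferences. It also holds for uniformly distributed thresholds of doubt whatever the distribution of signals, including binary ones.

The proof compares the two voters whose votes are the most and the least informative, as measured by their odds ratios. Conditioning on $A$ winning by the narrowest margin shows that the first voter is at least as lenient as the second. Conditioning on $A$ losing by the narrowest margin shows that she is at least as strict.

\begin{theorem}[Informal]
With common interests and posterior monotonicity, there is at most one responsive equilibrium, and it is the unique optimal profile. Every responsive profile is weakly dominated, in both error probabilities, by a common cutoff.
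\end{theorem}

Thus a posterior monotone committee gains nothing from specialization. It also follows that \emph{every} responsive equilibrium of a large committee aggregates information when the quota is an interior fraction of $n$. Conversely, for each fixed quota, including simple majority, we identify a violation of monotonicity that makes the optimal equilibrium asymmetric.

\begin{theorem}[Informal]
With common interests, Gaussian signals and an arbitrary set of ordered states, every quota rule has exactly one responsive equilibrium. It is symmetric and optimal.
\end{theorem}

With more than two states, the most informative vote may depend on which pair of states is being compared. We therefore work with the most lenient and the strictest voter, and show that their beliefs at their cutoffs are strictly ordered by likelihood ratio. The argument covers all signals that satisfy two hazard-ratio conditions and have quasi-convex odds ratios.

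\subsection{Literature Review}

\paragraph{Strategic voting.}
\citet{FP97} study symmetric equilibria of large elections with private preferences, and \citet{FP98} introduce the jury model with binary signals. \citet{DM01} and \citet{Mei02} develop the model with continuous signals. The closest earlier result is the theorem of \citet{DM01} for unanimity, which we revisit in Section~\ref{sec:unanimity}. \citet{LRS01} analyze cutoff equilibria in committees whose members have conflicting preferences. \citet{McL98} observes that optimal profiles in common-interest games are equilibria. We use his observation in Sections~\ref{sec:common} and~\ref{sec:many}.

\paragraph{Decentralized detection.}
\citet{Tsi88} shows that identical quantizers attain the optimal error exponent for two hypotheses as the number of sensors grows. \citet{IT94} prove that identical thresholds are exactly optimal for two Gaussian sensors, in which case every quota rule is a unanimity rule. For general $k$-out-of-$n$ rules, \citet{ZVW02} and \citet{RG14} optimize within the class of identical thresholds. Our results show that this restriction is without loss for every $n$ and $k$ under posterior monotonicity.

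\paragraph{Social learning and Bernoulli sums.}
Posterior monotonicity is not a new condition. In sequential social learning, it excludes informational cascades \citep{HH12,SST21}. We take the name from \citet{SST21}, who also derive the property from log-concavity of the density of the log-likelihood ratio. Proposition~\ref{prop:sufficient}(a) is their observation, adapted to private preferences. Our comparisons of Bernoulli sums condition on all but one or two trials and use log-concavity of the remaining sum. Pairwise conditioning goes back to \citet{Hoe56}, and \citet{TW26} combine it with log-concavity to compare heterogeneous and identical trials under a fixed tail probability.

\section{Preliminaries}

A committee of $n\ge2$ voters chooses between $A$ and $B$. Votes are simultaneous, and $A$ is chosen if and only if it receives at least $k$ votes, where $k\in[n]$ is the \emph{quota}. The state is $\omega\in\{0,1\}$, and the prior log-odds of state $1$ are $z_0\in\R$. We write $\P_\omega$ and $\E_\omega$ for probabilities and expectations in state $\omega$.

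Voter $i$ privately observes a signal and a threshold of doubt. Signals are i.i.d.\ conditional on the state, and no signal reveals the state. We identify a signal with its log-likelihood ratio $\ell_i\in\R$. Its distribution functions $F_0$ and $F_1$ then satisfy $\mathrm{d}F_1(\ell)=e^{\ell}\dd F_0(\ell)$, and we write $\Fb_\omega:=1-F_\omega$. The thresholds $q_i\in[0,1]$ are i.i.d.\ and independent of the state and the signals. Voter $i$ receives $\omega-q_i$ if $A$ is chosen and $0$ otherwise. She therefore prefers $A$ when her log-odds of state $1$ exceed
\[
y_i:=\log\frac{q_i}{1-q_i}\in[-\infty,\infty].
\]
Let $H(u):=\P[y_i<u]$ for $u\in\R$. The voters have \emph{common interests} if $q_i$ is a constant in $(0,1)$. We assume that there are no ties, that is, $\P_0[z+\ell_i=y_i]=0$ for every $z\in\R$. This holds if $F_0$ or $H$ is continuous.

A strategy maps $(\ell_i,q_i)$ to a probability of voting for $A$. We identify strategies that agree almost surely, and \emph{equilibrium} means Bayes--Nash equilibrium. A profile is \emph{symmetric} if all voters use the same strategy, and \emph{responsive} if each alternative is chosen with positive probability. The remaining profiles implement a constant outcome.

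Given a profile, let $V_i\in\{0,1\}$ indicate a vote for $A$, and let $S:=\sum_iV_i$. The probability that voter $i$ is pivotal in state $\omega$ is
\[
p_i^\omega:=\P_\omega[S-V_i=k-1].
\]
Since $\P_0$ and $\P_1$ have the same null events, whether an event has positive probability does not depend on the state. Call a voter \emph{active} if she casts each vote with positive probability. For $z\in\R$, let $\sigma_z$ be the strategy that votes for $A$ exactly when $z+\ell_i>y_i$.

\begin{claim}\label{clm:pivot}
In a responsive profile, some voter is active, the events $\{S=k-1\}$ and $\{S=k\}$ have positive probability, and $p_i^\omega>0$ for all $i$ and $\omega$. The profile is an equilibrium if and only if every voter $i$ plays $\sigma_{z_i}$, where
\begin{equation}\label{eq:equilibrium}
z_i=z_0+\log\frac{p_i^1}{p_i^0}.
\end{equation}
\end{claim}
\begin{proof}
Suppose that $c$ voters always vote for $A$ and $m$ voters are active. The support of $S$ is $\{c,\dots,c+m\}$, so responsiveness means that $c<k\le c+m$. For every voter $i$, the support of $S-V_i$ contains $\{c,\dots,c+m-1\}$, and hence contains $k-1$. Finally, the gain of voter $i$ from voting for $A$ is a positive multiple of $e^{z_0+\ell_i}p_i^1(1-q_i)-p_i^0q_i$, which has the sign of $z_i+\ell_i-y_i$.
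\end{proof}

\subsection{Posterior Monotonicity}

The probability that $\sigma_z$ votes for $A$ in state $\omega$ is
\[
x^\omega(z):=\E_\omega[H(z+\ell)].
\]
It is nondecreasing in $z$, and it is continuous because there are no ties. An observer who starts from log-odds $z$ and sees a vote cast according to $\sigma_z$ updates to
\[
a(z):=z+\log\frac{x^1(z)}{x^0(z)}
\qquad\text{or}\qquad
b(z):=z+\log\frac{1-x^1(z)}{1-x^0(z)},
\]
after a vote for $A$ or for $B$, respectively. The function $a$ is defined on the open interval where $x^0>0$, and $b$ on the open interval where $x^0<1$. Both are continuous. Since $F_1$ stochastically dominates $F_0$, we have $b(z)\le z\le a(z)$.

\begin{definition}
The environment $(F_0,F_1,H)$ is \emph{posterior monotone} if $a$ and $b$ are strictly increasing on their domains.
\end{definition}

The condition has content because a higher $z$ makes a vote for $A$ easier to obtain, and therefore weaker evidence. Under common interests, $\sigma_z$ is a cutoff rule with cutoff $t=y-z$. If the signals have positive densities $f_0$ and $f_1$, then $e^{a}$ and $e^{-b}$ are constant multiples of
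\[
\frac{f_0(t)/\Fb_0(t)}{f_1(t)/\Fb_1(t)}
\qquad\text{and}\qquad
\frac{f_1(t)/F_1(t)}{f_0(t)/F_0(t)},
\]
respectively. Posterior monotonicity then says that the first ratio, of hazard rates, is strictly decreasing in $t$, and that the second ratio, of reverse hazard rates, is strictly increasing.

\section[Unanimity Rules]{Unanimity Rules: $k=1$ and $k=n$}
\label{sec:unanimity}

We start with the two extreme quotas, where the equilibrium conditions separate across voters. For common interests, the following result is essentially due to \citet{DM01}. We give the short proof because its converse part is needed in our model.

\begin{theorem}\label{thm:unanimity}
Fix $n\ge2$. Under the quota $k=n$, every responsive equilibrium is symmetric for every prior if and only if $a$ is strictly increasing. Under the quota $k=1$, the same holds with $b$ in place of $a$.
\end{theorem}
\begin{proof}
Let $k=n$. In a responsive profile $(\sigma_{z_1},\dots,\sigma_{z_n})$, every $z_i$ lies in the domain of $a$, and $p_i^\omega=\prod_{j\ne i}x^\omega(z_j)$. Hence \eqref{eq:equilibrium} is equivalent to
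\begin{equation}\label{eq:unanimity}
a(z_i)=z_0+\sum_{j=1}^n\bigl(a(z_j)-z_j\bigr)\qquad\text{for every } i.
\end{equation}
The right-hand side does not depend on $i$. If $a$ is strictly increasing, all $z_i$ coincide.

Conversely, suppose that $a$ is not strictly increasing. Its domain is unbounded above and $a(z)\ge z$, so it is not strictly decreasing either. By continuity, $a(z')=a(z'')$ for some $z'\ne z''$. Set $z_1=z'$ and $z_2=\cdots=z_n=z''$, and choose $z_0$ so that \eqref{eq:unanimity} holds. The strategies $\sigma_{z'}$ and $\sigma_{z''}$ differ, since otherwise $a(z')-a(z'')=z'-z''\ne0$. Both vote for $A$ with positive probability, and at least one also votes for $B$ with positive probability. We have thus obtained an asymmetric responsive equilibrium.

For $k=1$, equation \eqref{eq:unanimity} holds with $b$ in place of $a$. The same argument applies, because the domain of $b$ is unbounded below and $b(z)\le z$.
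\end{proof}

\section[General Quota Rules]{General Quota Rules: $1\le k\le n$}
\label{sec:general}

For an intermediate quota, $p_i^\omega$ is a sum over all coalitions of $k-1$ other voters, and the equilibrium conditions no longer separate. Nevertheless, the two conditions for the extreme quotas together suffice for all quotas.

\begin{theorem}\label{thm:main}
Fix $n\ge2$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The environment is posterior monotone.
\item[(ii)] For every quota $k\in[n]$ and every prior, every responsive equilibrium is symmetric.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:unanimity} shows that (ii) implies (i). For the other direction, we first study what a vote total reveals about an individual vote.

\subsection{An Odds-Ratio Comparison}

Let $X_1,\dots,X_m$ be Bernoulli random variables that are independent under each of $\P_0$ and $\P_1$, with success probabilities in $(0,1)$. Let $T$ be their sum. Write $o_l^\omega$ for the odds of success of $X_l$ under $\P_\omega$, and let $d_l:=\log(o_l^1/o_l^0)$ be its \emph{log odds ratio}.

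\begin{lemma}\label{lem:ratio}
For every $r\in[m]$,
\[
\min_l d_l\ \le\ \log\frac{\P_1[T=r]}{\P_1[T=r-1]}-\log\frac{\P_0[T=r]}{\P_0[T=r-1]}\ \le\ \max_l d_l.
\]
\end{lemma}
\begin{proof}
Let $e_r$ denote the $r$-th elementary symmetric polynomial, and let $R:=e_r/e_{r-1}$ on $(0,\infty)^m$. Then $\P_\omega[T=r]/\P_\omega[T=r-1]=R(o^\omega)$. The function $R$ is homogeneous of degree one. To see that it is nondecreasing in each coordinate $o_l$, write
\[
R=\frac{\hat e_r+o_l\hat e_{r-1}}{\hat e_{r-1}+o_l\hat e_{r-2}},
\]
where $\hat e_s$ is the elementary symmetric polynomial in the other coordinates, with $\hat e_{-1}=\hat e_m=0$. The derivative in $o_l$ has the sign of $\hat e_{r-1}^{\,2}-\hat e_r\hat e_{r-2}$, which is nonnegative by Newton's inequalities. Since $e^{\min_l d_l}o^0\le o^1\le e^{\max_l d_l}o^0$ coordinatewise, the claim follows.
\end{proof}

\begin{lemma}[Odds-ratio comparison]\label{lem:extreme}
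If $d_i=\max_ld_l$, then for every $r\in\{0,\dots,m\}$,
\[
\P_1[X_i=1\mid T=r]\ \ge\ \P_0[X_i=1\mid T=r].
\]
If $d_i=\min_ld_l$, the reverse inequality holds.
\end{lemma}
\begin{proof}
The two sides are equal for $r\in\{0,m\}$. Otherwise, the odds of $X_i=1$ given $T=r$ are
\[
o_i^\omega\cdot\frac{\P_\omega[T-X_i=r-1]}{\P_\omega[T-X_i=r]}.
\]
Passing from $\P_0$ to $\P_1$ multiplies these odds by $e^{d_i-D}$. By Lemma~\ref{lem:ratio}, applied to the other $m-1$ variables, $D$ lies between $\min_{l\ne i}d_l$ and $\max_{l\ne i}d_l$.
\end{proof}

\subsection[Proof of the Main Result]{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Assume (i), and fix a responsive equilibrium $(\sigma_{z_1},\dots,\sigma_{z_n})$ with $z_i$ given by \eqref{eq:equilibrium}. For $r\in\{k-1,k\}$, let
\[
Z_r:=z_0+\log\frac{\P_1[S=r]}{\P_0[S=r]}
\]
be the log-odds of state $1$ given that $A$ receives exactly $r$ votes. These are finite by Claim~\ref{clm:pivot}.

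\smallskip\noindent\textit{Step 1: two forms of the equilibrium condition.}
By conditional independence,
\[
\P_\omega[V_i=1,\,S=k]=x^\omega(z_i)\,p_i^\omega,
\qquad
\P_\omega[V_i=0,\,S=k-1]=\bigl(1-x^\omega(z_i)\bigr)\,p_i^\omega.
\]
Taking ratios across the two states and using \eqref{eq:equilibrium}, we obtain
\begin{align}
a(z_i)&=Z_k+\log\frac{\P_1[V_i=1\mid S=k]}{\P_0[V_i=1\mid S=k]}
&&\text{if } x^0(z_i)>0,\label{eq:win}\\
b(z_i)&=Z_{k-1}+\log\frac{\P_1[V_i=0\mid S=k-1]}{\P_0[V_i=0\mid S=k-1]}
&&\text{if } x^0(z_i)<1.\label{eq:lose}
\end{align}

\smallskip\noindent\textit{Step 2: the active voters agree.}
The log odds ratio of the vote of an active voter $l$ is $d_l=a(z_l)-b(z_l)$. Among the active voters, let $i$ maximize $d_l$ and let $j$ minimize it. The total $S$ differs from the sum of the active votes by a constant, so Lemma~\ref{lem:extreme} applies conditionally on $S=k$ and on $S=k-1$. Together with \eqref{eq:win} and \eqref{eq:lose}, it gives
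\begin{equation}\label{eq:sandwich}
a(z_i)\ \ge\ Z_k\ \ge\ a(z_j)
\qquad\text{and}\qquad
b(z_i)\ \le\ Z_{k-1}\ \le\ b(z_j).
\end{equation}
Since $a$ and $b$ are strictly increasing, the first chain gives $z_i\ge z_j$ and the second gives $z_i\le z_j$. Hence $z_i=z_j$, and so $d_i=d_j$. Every active voter $l$ is therefore both a maximizer and a minimizer, and \eqref{eq:sandwich} yields
\[
a(z_l)=Z_k\qquad\text{and}\qquad b(z_l)=Z_{k-1}.
\]
In particular, all active voters share one value $z_l=z^*$.

\smallskip\noindent\textit{Step 3: every voter is active.}
If voter $h$ always votes for $A$, the logarithm in \eqref{eq:win} vanishes, so $a(z_h)=Z_k=a(z^*)$. If she always votes for $B$, then \eqref{eq:lose} gives $b(z_h)=Z_{k-1}=b(z^*)$. In both cases $z_h=z^*$. This is impossible, because $\sigma_{z^*}$ is the strategy of an active voter. Hence all voters play $\sigma_{z^*}$.
\end{proof}

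\subsection{Sufficient Conditions and Uniqueness}

Posterior monotonicity can come from the signals or from the preferences. We use the following standard consequence of the likelihood ratio order.

\begin{fact}\label{fact:mlr}
Let $w,w'\ge0$ be functions on $\R$ with positive, finite integrals against a measure $\nu$ and against $e^u\dd\nu(u)$. If $w'(v)w(u)\ge w'(u)w(v)$ for all $u<v$, then
\[
\frac{\int e^u\,w'\dd\nu}{\int w'\dd\nu}\ \ge\ \frac{\int e^u\,w\dd\nu}{\int w\dd\nu}.
\]
The conclusion is strict if the hypothesis is strict on a set of pairs of positive measure. To see this, integrate $(e^v-e^u)\bigl(w'(v)w(u)-w'(u)w(v)\bigr)$ over $\{u<v\}$.
\end{fact}

\begin{proposition}\label{prop:sufficient}
Each of the following conditions implies posterior monotonicity.
\begin{enumerate}
\item[(a)] $F_0$ has a positive, strictly log-concave density $f_0$ on $\R$, and $H$ is arbitrary.
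\item[(b)] $e^{-u}H(u)$ is strictly decreasing, $e^{u}(1-H(u))$ is strictly increasing, and $F_0$ is arbitrary.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), substituting $u=z+\ell$ gives
\[
e^{a(z)}=\frac{\int e^uH(u)f_0(u-z)\dd u}{\int H(u)f_0(u-z)\dd u}.
\]
For $z<z'$, strict log-concavity makes $f_0(u-z')/f_0(u-z)$ strictly increasing in $u$. Fact~\ref{fact:mlr}, with $\mathrm{d}\nu=H(u)\dd u$, gives $a(z')>a(z)$. Replacing $H$ by $1-H$ proves the claim for $b$.

For (b), write
\[
e^{a(z)}=\frac{\E_0[e^\ell H(z+\ell)]}{\E_0[e^{-z}H(z+\ell)]},
\qquad
e^{b(z)}=\frac{\E_0[e^{z+\ell}(1-H(z+\ell))]}{\E_0[1-H(z+\ell)]}.
\]
In the first ratio, the numerator is nondecreasing in $z$ and the denominator is strictly decreasing. In the second, the numerator is strictly increasing and the denominator is nonincreasing.
\end{proof}

Theorem~\ref{thm:main} reduces the search for equilibria to one scalar equation, and uniqueness follows by a familiar argument.

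\begin{corollary}\label{cor:unique}
Suppose that the environment is posterior monotone and that $H$ and $1-H$ are log-concave, as they are under common interests. Then every quota rule has at most one responsive equilibrium. If $0<x^0(z)<1$ for all $z\in\R$, it has exactly one.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} and Claim~\ref{clm:pivot}, responsive equilibria correspond to the solutions, with $0<x^0(z)<1$, of
\begin{equation}\label{eq:symmetric}
z=z_0+(k-1)\bigl(a(z)-z\bigr)+(n-k)\bigl(b(z)-z\bigr).
\end{equation}
A log-concave function $h\ge0$ satisfies $h(z+v)h(z'+u)\ge h(z+u)h(z'+v)$ for $z<z'$ and $u<v$. By Fact~\ref{fact:mlr}, the ratio $\E_0[e^\ell h(z+\ell)]/\E_0[h(z+\ell)]$ is therefore nonincreasing in $z$. Taking $h=H$ and $h=1-H$ shows that the right-hand side of \eqref{eq:symmetric} is nonincreasing. It is also continuous, which gives both claims.
\end{proof}

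\paragraph{Example 1: Gaussian Signals.}
If the raw signal is $N(\mu\omega,1)$ with $\mu>0$, its log-likelihood ratio is Gaussian, and Proposition~\ref{prop:sufficient}(a) applies. Every responsive equilibrium is symmetric under any distribution of preferences. Under common interests, there is exactly one responsive equilibrium.

\paragraph{Example 2: Uniform Thresholds of Doubt.}
If $q_i$ is uniform on $[0,1]$, then $H(u)=e^u/(1+e^u)$. Proposition~\ref{prop:sufficient}(b) and Corollary~\ref{cor:unique} give exactly one responsive equilibrium for every signal distribution, quota and prior. In particular, the asymmetric equilibria of the binary-signal example in the introduction disappear. Condition (b) continues to hold if we add partisans, that is, atoms at $q_i=0$ and $q_i=1$. When both kinds are present and vote for their own side, every equilibrium is responsive, and hence symmetric.

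\section{Common Interests: Optimality of a Common Cutoff}
\label{sec:common}

We now assume common interests, so that the absence of ties means that $F_0$ is continuous. Shifting $z_0$, we may take $y_i=0$. The common payoff is then a positive multiple of
\[
W:=e^{z_0}\,\P_1[S\ge k]-\P_0[S\ge k],
\]
and $\sigma_z$ is the rule that votes for $A$ above the cutoff $t=-z$. A profile is \emph{optimal} if it maximizes $W$ over all profiles, including asymmetric and randomized ones.

\begin{theorem}\label{thm:optimal}
Suppose that the environment is posterior monotone.
\begin{enumerate}
\item[(a)] If a responsive equilibrium exists, it is the unique optimal profile. Otherwise, a constant outcome is optimal.
\item[(b)] For every responsive profile, there is a common cutoff with the same value of $\P_0[S\ge k]$ and a weakly larger value of $\P_1[S\ge k]$. The improvement is strict unless the two profiles coincide.
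\item[(c)] If $k/n\to\kappa\in(0,1)$, then a responsive equilibrium exists for all large $n$, and its two error probabilities are $e^{-\Omega(n)}$.
\end{enumerate}
\end{theorem}

The proof relies on two standard facts that do not require posterior monotonicity \citep{McL98,DM01}. For $0<F_0(t)<1$, define
\[
g(t):=z_0+t+(k-1)\log\frac{\Fb_1(t)}{\Fb_0(t)}+(n-k)\log\frac{F_1(t)}{F_0(t)}.
\]
By Claim~\ref{clm:pivot}, the common cutoff $t$ is an equilibrium if and only if $g(t)=0$.

\begin{claim}\label{clm:team}
An optimal profile exists, and every optimal profile is an equilibrium. If $g(t^*)=0$, then the common cutoff $t^*$ is weakly better than every other common cutoff and strictly better than both constant outcomes.
\end{claim}
\begin{proof}
Against any profile, some cutoff rule is a best response. Replacing the strategies one at a time, we can therefore turn any profile into a cutoff profile without decreasing $W$. Since $W$ is continuous in the cutoffs on $[-\infty,\infty]^n$, an optimum exists. A profitable deviation would increase $W$, so every optimum is an equilibrium.

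Let $Q(x):=\P[\mathrm{Bin}(n,x)\ge k]$. A common cutoff $t$ yields $W(t)=e^{z_0}Q(\Fb_1(t))-Q(\Fb_0(t))$. Since $Q'(x)$ is proportional to $x^{k-1}(1-x)^{n-k}$,
\[
\mathrm{d}W(t)=-Q'(\Fb_0(t))\bigl(e^{g(t)}-1\bigr)\dd F_0(t).
\]
The ratios $\Fb_1/\Fb_0=\E_0[e^\ell\mid\ell>t]$ and $F_1/F_0=\E_0[e^\ell\mid\ell\le t]$ are nondecreasing in $t$, so $g$ is strictly increasing. Thus $W(t)$ rises up to $t^*$ and falls afterwards. Because $0<F_0(t^*)<1$, we have $W(t^*)>W(\pm\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
For (a), a responsive equilibrium is symmetric and unique by Theorem~\ref{thm:main} and Corollary~\ref{cor:unique}. By Claim~\ref{clm:team}, it beats both constant outcomes. Every optimal profile is then a responsive equilibrium, and so it equals this one. If there is no responsive equilibrium, the optimum is not responsive.

For (b), choose $t$ so that $Q(\Fb_0(t))$ equals the given value of $\P_0[S\ge k]$, which lies in $(0,1)$. Then choose $z_0$ so that $g(t)=0$. Posterior monotonicity does not depend on the prior, so by (a) the common cutoff $t$ uniquely maximizes $W$ for this $z_0$. The claim follows.

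For (c), choose $t$ with $\Fb_0(t)+\Fb_1(t)=2\kappa$, so that $\Fb_0(t)<\kappa<\Fb_1(t)$. By the Chernoff bound, both error probabilities of the common cutoff $t$ are $e^{-\Omega(n)}$. For large $n$, it beats both constant outcomes. By (a), a responsive equilibrium exists and minimizes $e^{z_0}\P_1[S<k]+\P_0[S\ge k]$.
\end{proof}

\subsection{Asymmetry under a Fixed Quota}

The necessity part of Theorem~\ref{thm:main} used the unanimity rules. The next result shows that a failure of monotonicity also creates asymmetric equilibria under other quotas, and that these can be better than the symmetric one.

\begin{proposition}\label{prop:local}
Suppose that $F_0$ has a positive continuous density $f_0$ near $t$, and let $\psi:=(k-1)a+(n-k)b$. If $\psi'(-t)<0$, then for some prior every optimal profile is an asymmetric responsive equilibrium.
\end{proposition}
\begin{proof}
Choose $z_0$ so that $g(t)=0$. For cutoffs $t_1,\dots,t_n$ near $t$, let $g_i:=z_0+t_i+\log(p_i^1/p_i^0)$. This is a continuously differentiable function of the cutoffs, and
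\[
\frac{\partial W}{\partial t_i}=-f_0(t_i)\,p_i^0\,(e^{g_i}-1).
\]
At the common cutoff $t$, we have $g_i=0$ and $\partial g_i/\partial t_i=1$. By symmetry, $\partial g_i/\partial t_j$ takes one value $J$ for all $j\ne i$, and $p_i^0$ takes one value $p>0$. On the diagonal, $g_i=g(t)=z_0+nt+\psi(-t)$. Differentiating gives $1+(n-1)J=n-\psi'(-t)$, so $J>1$.

Now perturb the first two cutoffs so that $F_0(t_1)=F_0(t)+\varepsilon$ and $F_0(t_2)=F_0(t)-\varepsilon$. Then $\mathrm{d}W/\mathrm{d}\varepsilon=p_2^0(e^{g_2}-1)-p_1^0(e^{g_1}-1)$. At $\varepsilon=0$, this expression vanishes and has derivative $2p(J-1)/f_0(t)>0$. Hence some profile beats the common cutoff $t$. By Claim~\ref{clm:team}, every optimal profile is an equilibrium that beats all common cutoffs and both constant outcomes. It is therefore responsive and asymmetric.
\end{proof}

For simple majority with $n$ odd, the proposition applies wherever $a'+b'<0$. This can occur, since
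\[
a'(-t)=1-f_0(t)\Bigl(\frac1{\Fb_0(t)}-\frac{e^t}{\Fb_1(t)}\Bigr),
\qquad
b'(-t)=1-f_0(t)\Bigl(\frac{e^t}{F_1(t)}-\frac1{F_0(t)}\Bigr),
\]
and both brackets are positive. A tall, narrow peak in the density makes both derivatives negative.

\subsection{Discussion}

\paragraph{Decentralized Detection.}
Parts (a) and (b) of Theorem~\ref{thm:optimal} say that identical thresholds are optimal for any fixed $k$-out-of-$n$ fusion rule, under the Bayes and the Neyman--Pearson criteria, respectively. The design problem reduces to solving the single equation $g(t)=0$.

\paragraph{Gaussian Order Statistics.}
Let $Y$ be the $k$-th largest of independent variables $N(m_i,1)$, and let $Y^\circ$ be the $k$-th largest of $n$ independent standard Gaussians. Apply Theorem~\ref{thm:optimal}(b) to Example~1, with raw cutoffs $t-m_i$. If $\P[Y>t]=\P[Y^\circ>t^\circ]$, we obtain $\P[Y>t-\mu]\le\P[Y^\circ>t^\circ-\mu]$ for every $\mu>0$. Thus any two quantiles of $Y$ are at least as far apart as the corresponding quantiles of $Y^\circ$. Unequal means can only make a Gaussian order statistic more dispersed.

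\section{Common Interests: Many States}
\label{sec:many}

We now let the state lie in a Borel set $\Omega\subseteq\R$, with prior $\pi$. Every voter receives $u(\omega)$ if $A$ is chosen and $0$ otherwise. We assume that $u$ is $\pi$-integrable and takes each sign with positive probability. We also assume that, for some $\omega^*\in\Omega$, we have $u(\omega)\le0$ for $\omega\le\omega^*$ and $u(\omega)\ge0$ for $\omega>\omega^*$.

Conditional on $\omega$, the signals are i.i.d.\ with a positive continuous density $f_\omega$ on $\R$ and distribution function $F_\omega$. The density is measurable in $\omega$, and $\sup_\omega f_\omega(t)<\infty$ for every $t$. For $\omega<\omega'$, the ratio $f_{\omega'}/f_\omega$ increases strictly from $0$ to $\infty$. Write $\lambda_\omega:=f_\omega/\Fb_\omega$ for the hazard rate and $\eta_\omega:=f_\omega/F_\omega$ for the reverse hazard rate.

\begin{definition}
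The signals are \emph{regular} if, for all $\omega<\omega'$,
\begin{enumerate}
\item[(R1)] $\alpha:=\log(\lambda_\omega/\lambda_{\omega'})$ is strictly decreasing;
\item[(R2)] $\beta:=\log(\eta_{\omega'}/\eta_\omega)$ is strictly increasing;
\item[(R3)] the log odds ratio $d:=\alpha+\beta=\log(\Fb_{\omega'}/F_{\omega'})-\log(\Fb_\omega/F_\omega)$ is quasi-convex.
\end{enumerate}
\end{definition}

Conditions (R1) and (R2) are posterior monotonicity for each pair of states. Condition (R3) ensures that, for every pair of states, the largest odds ratio belongs to a voter with an extreme cutoff.

\begin{theorem}\label{thm:many}
If the signals are regular, every quota rule has exactly one responsive equilibrium. It is symmetric, and it is the unique optimal profile. Gaussian signals $N(\omega,1)$ are regular.
\end{theorem}

The main step compares the most lenient voter with the strictest one.

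\begin{lemma}\label{lem:extremes}
Suppose that the signals are regular and that each voter $l$ votes for $A$ above a finite cutoff $t_l$. If $t_i=\min_lt_l<\max_lt_l=t_j$, then
\[
r(\omega):=\frac{f_\omega(t_j)\,p_j^\omega}{f_\omega(t_i)\,p_i^\omega}
\]
is strictly increasing on $\Omega$.
\end{lemma}
\begin{proof}
Fix $\omega<\omega'$. By (R1) and (R2), both $\lambda_\omega(t_j)/\lambda_\omega(t_i)$ and $\eta_\omega(t_j)/\eta_\omega(t_i)$ strictly increase when $\omega$ is replaced by $\omega'$. These ratios equal $r(\omega)$ for $k=n$ and $k=1$, respectively, so we may assume that $2\le k\le n-1$.

Let $w_s^\omega$ be the probability that exactly $s$ of the voters other than $i$ and $j$ vote for $A$. Then
\[
p_j^\omega=w_{k-1}^\omega F_\omega(t_i)+w_{k-2}^\omega\Fb_\omega(t_i),
\]
and the same formula holds with $i$ and $j$ exchanged. For $l\in\{i,j\}$, define
\[
\theta_l^\omega:=\frac{w_{k-2}^\omega}{w_{k-1}^\omega}\cdot\frac{\Fb_\omega(t_l)}{F_\omega(t_l)}.
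\]
Then $\theta_i^\omega>\theta_j^\omega>0$, and $r$ has the two representations
\begin{equation}\label{eq:two-forms}
r(\omega)=\frac{\eta_\omega(t_j)}{\eta_\omega(t_i)}\cdot\frac{1+\theta_i^\omega}{1+\theta_j^\omega}
=\frac{\lambda_\omega(t_j)}{\lambda_\omega(t_i)}\cdot\frac{1+1/\theta_i^\omega}{1+1/\theta_j^\omega}.
\end{equation}
It suffices to show that the second factor does not decrease in one of them. We have $\theta_l^{\omega'}=e^{d(t_l)-D}\theta_l^\omega$, where $e^D$ is the factor by which $w_{k-1}/w_{k-2}$ changes from $\omega$ to $\omega'$. Lemma~\ref{lem:ratio} and (R3) give
\[
D\ \le\ \max_{l\ne i,j}d(t_l)\ \le\ \max\{d(t_i),d(t_j)\}.
\]
We also use the elementary fact that, for positive $c$, $x$ and $y$,
\begin{equation}\label{eq:elementary}
\frac{1+cx}{1+cy}\ \ge\ \frac{1+x}{1+y}\qquad\text{whenever }(c-1)(x-y)\ge0.
\end{equation}

\smallskip\noindent\textit{Case (a): $d(t_i)\ge d(t_j)$.}
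Let $c:=e^{d(t_i)-D}\ge1$. Then $\theta_i^{\omega'}=c\,\theta_i^\omega$ and $\theta_j^{\omega'}\le c\,\theta_j^\omega$. By \eqref{eq:elementary} with $x=\theta_i^\omega>y=\theta_j^\omega$, the second factor in the first representation does not decrease.

\smallskip\noindent\textit{Case (b): $d(t_j)>d(t_i)$.}
Let $c:=e^{D-d(t_j)}\le1$. Then $1/\theta_j^{\omega'}=c/\theta_j^\omega$ and $1/\theta_i^{\omega'}\ge c/\theta_i^\omega$. By \eqref{eq:elementary} with $x=1/\theta_i^\omega<y=1/\theta_j^\omega$, the second factor in the second representation does not decrease.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
\textit{Step 1: single crossing.}
Let $h_\omega(t)>0$ be continuous in $t$ and bounded in $\omega$ for each $t$. Suppose that $h_{\omega'}/h_\omega$ increases strictly from $0$ to $\infty$ whenever $\omega<\omega'$. We claim that $t\mapsto\int u(\omega)h_\omega(t)\dd\pi$ has exactly one zero, and is negative before it and positive after it. Divide the integral by $h_{\omega^*}(t)$. By monotone and dominated convergence, the part over $\{\omega>\omega^*\}$ is continuous and increases strictly from $0$ to $\infty$. The part over $\{\omega\le\omega^*\}$ is continuous, negative and nondecreasing. The claim follows.

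\smallskip\noindent\textit{Step 2: symmetry.}
All states have the same null events. As in Claim~\ref{clm:pivot}, $p_l^\omega>0$ for all $l$ and $\omega$ in a responsive equilibrium. By Step~1 with $h_\omega(t)=f_\omega(t)p_l^\omega$, each voter $l$ uses a finite cutoff $t_l$ that satisfies
\begin{equation}\label{eq:indifference}
\int u(\omega)\,f_\omega(t_l)\,p_l^\omega\dd\pi=0.
\end{equation}
Suppose that the cutoffs are not all equal, and take $i$, $j$ and $r$ from Lemma~\ref{lem:extremes}. Using \eqref{eq:indifference} for voter $i$,
\[
\int u(\omega)\,f_\omega(t_j)\,p_j^\omega\dd\pi
=\int u(\omega)\bigl(r(\omega)-r(\omega^*)\bigr)f_\omega(t_i)\,p_i^\omega\dd\pi>0,
\]
because the last integrand is nonnegative, and is positive where $u>0$. This contradicts \eqref{eq:indifference} for voter $j$.

\smallskip\noindent\textit{Step 3: existence, uniqueness and optimality.}
Let $h_\omega:=n\binom{n-1}{k-1}f_\omega\Fb_\omega^{\,k-1}F_\omega^{\,n-k}$ be the density of the $k$-th largest signal. For $\omega<\omega'$, the ratios $\Fb_{\omega'}/\Fb_\omega$ and $F_{\omega'}/F_\omega$ are nondecreasing, so $h_\omega$ satisfies the hypotheses of Step~1. A common cutoff $t$ is an equilibrium exactly when $G(t):=\int u(\omega)h_\omega(t)\dd\pi$ vanishes, which happens at exactly one point $t^*$. The payoff of a common cutoff $t$ is $\int_t^\infty G(s)\dd s$, so $t^*$ is strictly better than both constant outcomes. As in Claim~\ref{clm:team}, an optimal profile exists and every optimal profile is an equilibrium. It must be responsive, so it is the common cutoff $t^*$.

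\smallskip\noindent\textit{Step 4: Gaussian signals.}
Let $\lambda$ be the hazard rate of the standard normal distribution. \citet{Sam53} proved that $0<\lambda'<1$ and $\lambda''>0$. Since $(\log\lambda)'(t)=\lambda(t)-t$, the function $\log\lambda$ is strictly concave. For signals $N(\omega,1)$, we have $\lambda_\omega(t)=\lambda(t-\omega)$ and $\eta_\omega(t)=\lambda(\omega-t)$, so strict concavity gives (R1) and (R2). Finally,
\[
d(t)=\int_\omega^{\omega'}\bigl(\lambda(t-v)+\lambda(v-t)\bigr)\dd v
\]
is convex, which gives (R3).
\end{proof}

\section{Conclusion and Open Questions}

We have characterized the two-state environments in which identical voters behave identically in every responsive equilibrium of every quota rule. We have also shown that, under common interests, the resulting equilibrium is unique and optimal. Several questions remain.

\begin{itemize}
\item Our characterization ranges over all quotas. For one fixed quota with $1<k<n$, posterior monotonicity is sufficient, and Proposition~\ref{prop:local} gives a necessary condition under common interests. We do not know the exact condition, even for a majority of three.

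\item With many states, we assume common interests and the additional condition (R3), which is not needed for two states. We do not know whether (R3) can be dropped. Private preferences raise a further difficulty, because the voters' strategies need not be ordered from lenient to strict.

\item If voters may abstain, each vote takes three values and the tally is no longer a sum of Bernoulli variables. It would be interesting to find the analogue of Lemma~\ref{lem:extreme} for this setting.
\end{itemize}

\end{document}
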